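# A short proof of the Tracy–Widom law for sample canonical correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Yang proved that the largest sample canonical correlations of two independent high-dimensional samples have Tracy–Widom fluctuations when the entries satisfy $t^4\,\mathbb P(|\xi|\ge t)\to0$. We derive this theorem directly from the Gaussian case by three elementary lemmas. The proof uses no local law, no rigidity estimate and no earlier universality theorem. It also shows that only one of the two samples needs a moment assumption.

## 1. Introduction

### The theorem

Fix $\tau>0$. Let $p=p(n)$ and $q=q(n)$, put $c_1=p/n$ and $c_2=q/n$, and assume throughout that
$$c_1,c_2\ge\tau,\qquad c_1+c_2\le 1-\tau .$$
Let $X$ and $Y$ be real matrices of sizes $p\times n$ and $q\times n$. Put $S=XX^T$, and let $P=Y^T(YY^T)^{-1}Y$ be the orthogonal projection onto the row space of $Y$. The squared sample canonical correlations are the eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ of
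$$\mathcal C=S^{-1/2}XPX^TS^{-1/2}.$$
They depend only on the two row spaces, so invertible population covariance matrices play no role. If $X$ or $Y$ does not have full rank, define them arbitrarily. Set
$$\lambda_+=\Big(\sqrt{c_1(1-c_2)}+\sqrt{c_2(1-c_1)}\Big)^2,\qquad 
\sigma=\left(\frac{\lambda_+^2(1-\lambda_+)^2}{\sqrt{c_1c_2(1-c_1)(1-c_2)}}\right)^{1/3}.$$
Then $\tau^2\le\lambda_+\le1-\tau^2$, and $\sigma$ is of order one.

Let $\zeta_1>\zeta_2>\cdots$ be the Airy$_1$ point process. Thus $(\zeta_j)_{j\le k}$ is the limit in law of $\big(n^{2/3}(\lambda_j^{\mathrm{GOE}}-2)\big)_{j\le k}$.

**Theorem 1** (Yang [20, Theorem 2.7]). *Let $X$ and $Y$ be independent. Suppose that each of $\sqrt n\,X$ and $\sqrt n\,Y$ has i.i.d. entries, distributed as a variable $\xi$ (possibly different for the two matrices) with*
$$\mathbb E\xi=0,\qquad \mathbb E\xi^2=1,\qquad \lim_{t\to\infty}t^4\,\mathbb P(|\xi|\ge t)=0. \tag{1}$$
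*Then for every fixed $k$ and all $s_1,\dots,s_k\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P\Big(n^{2/3}\,\frac{\lambda_l-\lambda_+}{\sigma}\le s_l\ \text{ for all } l\le k\Big)=\mathbb P\big(\zeta_l\le s_l\ \text{ for all } l\le k\big). \tag{2}$$

### Previous work

For Gaussian data, the Tracy–Widom limit of $\lambda_1$ is due to Johnstone [11], and the joint limit (2) is proved by Holcomb and Moreno Flores [9]. Han, Pan and Yang [8] proved the limit when the entries of $X$ have all moments and $Y$ is an arbitrary independent matrix of full rank. F. Yang [20] reached the tail condition (1), imposed on both samples. That condition comes from the work of Lee and Yin [14] on Wigner matrices and of Ding and Yang [5] on covariance matrices. Ma and Yang [16] extended the theorem to finite rank correlations, using [20] as input. See [1] for a survey.

The only proof of Theorem 1 that I know is the one in [20]. It establishes, in turn, an entrywise local law, an anisotropic local law by a graphical expansion, eigenvalue rigidity, a four moment comparison, and a perturbation estimate for the large entries. These reduce the problem to the universality theorem of [8], which rests on a local law of its own. Recent work on related models [3, 15] also relies on local laws.

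### What is new

The main contribution is a short proof that needs none of those steps. It gives the following more general statement at no extra cost.

Say that $X=(x_{i\mu})$ satisfies **condition (M)** if its entries are independent and there are deterministic sequences $\omega\to0$ and $1\le K=n^{o(1)}$ with two properties. First, $\mathbb P(\max_{i,\mu}|x_{i\mu}|>\omega)\to0$. Second, each truncated entry $x=x_{i\mu}\mathbf 1\{|x_{i\mu}|\le\omega\}$ satisfies
$$|\mathbb Ex|+|\mathbb Ex^2-n^{-1}|+\mathbb Ex^4\le Kn^{-2}. \tag{3}$$

**Theorem 2.** *If $X$ satisfies (M), then $X$ has rank $p$ with probability tending to one, and (2) holds for every sequence of deterministic orthogonal projections $P$ of rank $q$. Consequently (2) holds for every $Y$ that is independent of $X$ and has rank $q$ with probability tending to one.*

Condition (1) implies (M) by a routine truncation, given in Section 5. To my knowledge, the case of arbitrary $Y$ was previously known only with all moments [8]. The local laws and rigidity estimates of [20] have other applications, and they are neither used nor reproved here.

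The idea is to work with a resolvent $G$ at the *real* thresholds $\lambda_++\sigma s_ln^{-2/3}$. We multiply the indicator of the event in (2) by a smooth cutoff that keeps the columns of $G$ bounded in $\ell^{12}$. No eigenvalue can cross a threshold while $G$ stays bounded, so the product $F$ is a smooth function of $X$. The proof then has three parts.

- Since $F$ is even in each row of $X$, third moments cost no more than fourth moments in Lindeberg's method (Section 2).
- The derivatives of $F$ are small on average over the entries, for *every* matrix $X$ (Section 3).
- For Gaussian $X$, the cutoff equals one with probability close to one (Section 4).

We therefore never need a probabilistic estimate on the resolvent of a non-Gaussian matrix.

Several ingredients are borrowed. Lindeberg's method for smooth functions, and its use with a soft maximum, follow Chatterjee [2]. Building a cutoff into the test function goes back to Tao and Vu [19]. The block linearization and the interpolation by mixtures are as in Knowles and Yin [13], and conditioning on $Y$ is as in [8]. A parity gain in third order terms is familiar from resolvent expansions [6, 18]. Here it comes from an exact symmetry.

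### Facts quoted without proof

We quote only facts about Gaussian variables. Write $A_n=O_{\mathbb P}(b_n)$ if $A_n/b_n$ is tight. Let $Z$ be a $p\times n$ matrix with i.i.d. $N(0,1/n)$ entries, and take $X=Z$. The row space of $Z$ is uniformly distributed, so the law of the $\lambda_j$ does not depend on $P$.

**(G1)** There are $m=\min(p,q)$ nonzero eigenvalues. Their density on $1>\lambda_1>\dots>\lambda_m>0$ is proportional to
$$\prod_j\lambda_j^{\kappa_0-1}(1-\lambda_j)^{\kappa_1-1}\prod_{j<l}(\lambda_j-\lambda_l),\qquad \kappa_0=\tfrac{|p-q|+1}2,\quad \kappa_1=\tfrac{n-p-q+1}2 .$$
This is the classical Jacobi law; see [11, equation (7) and §2.1.1].

**(G2)** The limit (2) holds. This is the soft edge theorem of [9] with $\beta=1$ and parameters $(m,\max(p,q),n-\max(p,q))$. The scaling factor there equals $n^{2/3}/\sigma$, and the limit is identified with that of the GOE in [17]. Moreover, $\zeta_j\to-\infty$ almost surely, and each $\zeta_j$ has a continuous distribution [7, 17].

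**(G3)** $\|(ZZ^T)^{-1}\|_{\rm op}=O_{\mathbb P}(1)$ [4, Theorem II.13].

**(G4)** A polynomial $f$ of degree at most two in jointly Gaussian variables satisfies $\|f\|_{L^{12}}\le C\|f\|_{L^2}$, with an absolute constant $C$ [10, Theorem 5.10].

Throughout, $n$ is sufficiently large.

## 2. Comparison for functions that are even in each row

Let $Q=[-\omega,\omega]^{p\times n}$ and $\partial_{i\mu}=\partial/\partial x_{i\mu}$. For a smooth function $F$ on $\mathbb R^{p\times n}$ and $X\in Q$, define
$$D_{i\mu\nu}(X)=\max\big|\partial_{i\mu}^{d_1}\partial_{i\nu}^{d_2}F(X')\big|,\qquad D_i(X)=n^{-3}\sum_{\mu,\nu=1}^nD_{i\mu\nu}(X).$$
The maximum is over $1\le d_1+d_2\le6$ and over all $X'\in Q$ that agree with $X$ outside the positions $(i,\mu)$ and $(i,\nu)$.

**Lemma 3.** *Let $F:\mathbb R^{p\times n}\to[0,1]$ be smooth and unchanged when any one row is multiplied by $-1$. Suppose that $\sum_iD_i\le\varepsilon$ on $Q$. Let $X$ and $Z$ be random elements of $Q$, each with independent entries satisfying (3), where $1\le K\le n$. Suppose that the entries of $Z$ have symmetric laws. Then*
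$$|\mathbb EF(X)-\mathbb EF(Z)|\le CK^2\varepsilon\log n+2/n .$$

*Proof.* Suppose that $u^t$ has independent components, the $j$-th having law $t\,\mathrm{Law}(a_j)+(1-t)\,\mathrm{Law}(b_j)$. The product rule gives
$$\frac d{dt}\mathbb E\varphi(u^t)=\sum_j\mathbb E\big[\varphi(u^t_{j\to a_j})-\varphi(u^t_{j\to b_j})\big], \tag{4}$$
where $u_{j\to a}$ is $u$ with its $j$-th component replaced by an independent copy of $a$.

By (3), the first two moments of $x_{i\mu}$ and $z_{i\mu}$ differ by at most $2Kn^{-2}$, and their fourth moments are at most $Kn^{-2}$. By Cauchy–Schwarz, their third absolute moments are at most $2Kn^{-3/2}$.

*Step 1: one row.* Fix all rows except the $i$-th, and regard $F$, $D_{i\mu\nu}$ and $D_i$ as functions of that row. Let $u^t\in\mathbb R^n$ be as above, with $a_\mu=x_{i\mu}$ and $b_\mu=z_{i\mu}$. Thus $u^1$ and $u^0$ have the laws of the rows $x_i$ and $z_i$. Let $h_i$ be a random row with law $\int_0^1\mathrm{Law}(u^t)\,dt$. Put
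$$f_\mu(u)=(\partial_{i\mu}^3F)(u_{\mu\to0}).$$

Apply (4) to $F$, and Taylor expand the $\mu$-th term around $u_\mu=0$ with a fourth order remainder. The derivatives of orders 1, 2 and 4 are bounded by $D_{i\mu\nu}(u^t)$ for every $\nu$, hence by its average over $\nu$. Therefore
$$\Big|\frac d{dt}\mathbb EF(u^t)\Big|\le CK\,\mathbb ED_i(u^t)+CKn^{-3/2}\sum_\mu|\mathbb Ef_\mu(u^t)|. \tag{5}$$

Since $F$ is even, $f_\mu$ is odd, and so $\mathbb Ef_\mu(u^0)=0$. Apply (4) to $f_\mu$, Taylor expand with a third order remainder, and integrate from $0$ to $t$. This gives
$$|\mathbb Ef_\mu(u^t)|\le CKn^{-3/2}\sum_\nu\mathbb ED_{i\mu\nu}(h_i).$$
Insert this in (5) and integrate. Any two values of $t\mapsto\mathbb EF(u^t)$ then differ by at most $CK^2\,\mathbb ED_i(h_i)$. In particular,
$$|\mathbb EF(x_i)-\mathbb EF(h_i)|+|\mathbb EF(z_i)-\mathbb EF(h_i)|\le CK^2\,\mathbb ED_i(h_i). \tag{6}$$

*Step 2: all rows.* Let $W^\theta$ have independent rows with laws $\theta\,\mathrm{Law}(h_i)+(1-\theta)\,\mathrm{Law}(x_i)$. Apply (4) with rows as components, and then use (6):
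$$\Big|\frac d{d\theta}\mathbb EF(W^\theta)\Big|\le CK^2\sum_i\mathbb ED_i(W^\theta_{i\to h_i})\le\frac{CK^2}\theta\sum_i\mathbb ED_i(W^\theta)\le\frac{CK^2\varepsilon}\theta .$$
The middle inequality holds because $D_i\ge0$ and row $i$ of $W^\theta$ is drawn from $\mathrm{Law}(h_i)$ with probability $\theta$.

By (4), the left side is also at most $n$. Use this bound on $[0,n^{-2}]$ and the previous one on $[n^{-2},1]$ to get
$$|\mathbb EF(X)-\mathbb EF(W^1)|\le 1/n+CK^2\varepsilon\log n.$$
The same argument applies to $Z$, with the same $W^1$. ∎

## 3. The test function

This section is deterministic. Fix an orthogonal projection $P$. For $E\in(0,1)$, the matrix $T=P-E$ is invertible and $\|T\|_{\rm op}\le1$. Define
$$H=\begin{pmatrix}0&X\\X^T&-T^{-1}\end{pmatrix}.$$
By the Schur complement formula, $H$ is invertible exactly when $XTX^T$ is. When $X$ has rank $p$, we have $XTX^T=S^{1/2}(\mathcal C-E)S^{1/2}$. So $H$ is invertible exactly when $X$ has rank $p$ and $E$ is not an eigenvalue of $\mathcal C$. In that case
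$$G:=H^{-1}=\begin{pmatrix}0&0\\0&-T\end{pmatrix}+B^T(\mathcal C-E)^{-1}B,\qquad B=S^{-1/2}\begin{pmatrix}I_p&XT\end{pmatrix}. \tag{7}$$

Now take $E_1,\dots,E_k\in(0,1)$. Let $\mathcal U$ be the open set of $X$ for which all $k$ matrices $H$ are invertible. Split it into
$$\mathcal A_1=\{X\in\mathcal U:\lambda_l\le E_l\text{ for all }l\le k\},\qquad\mathcal A_2=\mathcal U\setminus\mathcal A_1 .$$
On $\mathcal U$ the eigenvalues are continuous and avoid every $E_l$, so both sets are open.

For $X\in\mathcal U$, let $(g_a)$ list the columns of all $k$ matrices $G$. There are at most $2kn$ of them. Put
$$\Lambda(X)=\max_a\|g_a\|_{12},$$
where $\|\cdot\|_{12}$ is the $\ell^{12}$ norm, and put $\Lambda=\infty$ off $\mathcal U$. Fix a constant $L\ge1$ and define
$$r_a=L^{-12}\|g_a\|_{12}^{12},\qquad w_a=n^{\,r_a-3},\qquad\Phi=\sum_aw_a .$$
Then
$$\Lambda\le L\ \Longrightarrow\ \Phi\le\frac{2k}n\le\frac12,\qquad\qquad\Phi\le1\ \Longrightarrow\ \Lambda\le2L. \tag{8}$$

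Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $\mathcal A=\mathcal A_1$ or $\mathcal A_2$, define
$$F=\chi(\Phi)\ \text{ on }\mathcal A,\qquad F=0\ \text{ off }\mathcal A .$$

**Lemma 4.** *The function $F$ is smooth on $\mathbb R^{p\times n}$ and even in each row, and*
$$\mathbf 1_{\mathcal A}\,\mathbf 1\{\Lambda\le L\}\le F\le\mathbf 1_{\mathcal A}. \tag{9}$$
*If $k$ and $L$ are fixed and $\omega\to0$, then $\sum_iD_i\le n^{-1/12+o(1)}$ uniformly on $Q$.*

*Proof.* The bounds (9) follow from (8). A limit of matrices with uniformly bounded inverses is invertible, so $\{\Lambda\le2L\}$ is a closed subset of $\mathbb R^{p\times n}$ contained in $\mathcal U$. The function $F$ is smooth on $\mathcal U$ and vanishes off this closed set, so it is smooth everywhere.

Changing the sign of a row of $X$ preserves the $\lambda_j$ and conjugates each $H$ by a diagonal matrix of signs. Hence it preserves $F$.

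For the last claim, fix $i,\mu,\nu$. Constants may now depend on $L$ and $\chi$. Let $J=\{i,p+\mu,p+\nu\}$, and write
$$|y|_J=\sum_{b\in J}|y(b)|\le3\|y\|_{12}.$$
Suppose that the columns of $G$ have $\ell^{12}$ norm at most $2L$, and that $V$ is supported on $J\times J$ with entries bounded by $v$. Then for every vector $y$,
$$\|GVy\|_{12}\le2L\|Vy\|_1\le6Lv\,|y|_J\le18Lv\,\|y\|_{12}. \tag{10}$$

*Step 1: derivatives at one point.* Let $\partial=\partial_{i\mu}^{d_1}\partial_{i\nu}^{d_2}$ have order $d\in\{1,\dots,6\}$. The derivative $\partial F$ vanishes except at points of $\mathcal U$ where $\Phi\le1$. Consider such a point. By (8), the estimate (10) applies there.

Since $H$ is affine in $X$, the vector $\partial g_a$ is a sum of $d!$ terms $\pm GV_1\cdots GV_d\,g_a$, where each $V_j$ is $\partial_{i\mu}H$ or $\partial_{i\nu}H$. By (10),
$$\|\partial g_a\|_{12}\le C|g_a|_J\le C.$$
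Apply Leibniz's rule and Hölder's inequality to $r_a=L^{-12}\sum_bg_a(b)^{12}$ to get $|\partial r_a|\le C|g_a|_J$. The chain rule then gives $|\partial w_a|\le C(\log n)^dw_a|g_a|_J$. Since $\sum_aw_a|g_a|_J\le C$, one more use of the chain rule gives
$$|\partial F|\le C(\log n)^6\sum_aw_a|g_a|_J. \tag{11}$$

*Step 2: changing two entries.* Let $X,X'\in Q$ agree outside $(i,\mu)$ and $(i,\nu)$, and suppose that $\partial F(X')\ne0$. Mark quantities at $X'$ with a prime. Then $\Phi'\le1$.

The matrix $V=H-H'$ is supported on $J\times J$ with entries bounded by $2\omega$. By (10), $G'V$ has norm at most $36L\omega\le\frac12$ on $\ell^{12}$. So $H=H'(I+G'V)$ is invertible, and $g_a'=g_a+G'Vg_a$. Using (10) again, we find
$$\|g_a\|_{12}\le4L,\qquad|g_a'|_J\le2|g_a|_J,\qquad|r_a'-r_a|\le C\omega .$$
The last bound gives $w_a'\le w_a'/\Phi'\le n^{2C\omega}\,w_a/\Phi$. Apply (11) at $X'$ and recall that $\omega\to0$. We conclude that $D_{i\mu\nu}(X)=0$ unless $\Lambda(X)\le4L$, and that in the latter case
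$$D_{i\mu\nu}(X)\le n^{o(1)}\sum_a\frac{w_a}\Phi\,|g_a|_J .$$

*Step 3: averaging.* The weights $w_a/\Phi$ sum to one and do not depend on $i,\mu,\nu$. If $\Lambda(X)\le4L$, Hölder's inequality gives, for every $a$,
$$n^{-3}\sum_{i,\mu,\nu}|g_a|_J\le\frac2n\|g_a\|_1\le\frac2n(2n)^{11/12}\|g_a\|_{12}\le Cn^{-1/12}.$$
This proves the claim. ∎

## 4. The cutoff in the Gaussian case

**Lemma 5.** *Let $P$ have rank $q$, and let $E_l=\lambda_++\sigma s_ln^{-2/3}$ with $s_1,\dots,s_k$ fixed. If $Z$ has i.i.d. $N(0,1/n)$ entries, then $\Lambda(Z)=O_{\mathbb P}(1)$.*

*Proof.* It suffices to treat one threshold $E=\lambda_++\sigma sn^{-2/3}$. By (G1), $G$ exists almost surely.

*Step 1: eigenvalues.* Let $\delta=\min_j|\lambda_j-E|$. By (G2),
$$|\lambda_1-E|=O_{\mathbb P}(n^{-2/3}),\qquad\delta^{-1}=O_{\mathbb P}(n^{2/3}).$$
For the second bound, note that almost surely no $\zeta_j$ equals $s$. Also, for a large fixed $j_0$, we have $\zeta_{j_0}<s-1$ with probability close to one, so only the first $j_0$ eigenvalues matter.

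Multiply the density in (G1) by $\lambda_1(1-\lambda_1)$. The product vanishes at $\lambda_1=\lambda_2$ and at $\lambda_1=1$, so its derivative in $\lambda_1$ integrates to zero. This says that
$$\mathbb E\Big[\lambda_1(1-\lambda_1)\sum_{j=2}^m\frac1{\lambda_1-\lambda_j}\Big]=\mathbb E\big[\kappa_1\lambda_1-\kappa_0(1-\lambda_1)\big]\le n .$$
Since $\lambda_1-\lambda_+\to0$ in probability, the sum inside the expectation is $O_{\mathbb P}(n)$. The triangle inequality gives $\lambda_1-\lambda_j\le(1+|\lambda_1-E|/\delta)\,|\lambda_j-E|$. Hence
$$\sum_{j=1}^p\frac1{|\lambda_j-E|}\le\frac1\delta+\Big(1+\frac{|\lambda_1-E|}\delta\Big)\sum_{j=2}^m\frac1{\lambda_1-\lambda_j}+\frac{p-m}E=O_{\mathbb P}(n).$$

In (7) we have $\|B\|_{\rm op}\le\|S^{-1/2}\|_{\rm op}+1=O_{\mathbb P}(1)$, by (G3). So the trace, operator and Hilbert–Schmidt norms of $G$ satisfy
$$\|G\|_{\rm tr}=O_{\mathbb P}(n),\qquad\|G\|_{\rm op}=O_{\mathbb P}(n^{2/3}),\qquad\|G\|_{\rm HS}^2\le\|G\|_{\rm tr}\|G\|_{\rm op}=O_{\mathbb P}(n^{5/3}). \tag{12}$$

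*Step 2: rotation invariance.* Let $\Pi_1,\Pi_2,\Pi_3$ be the orthogonal projections onto the summands of
$$\mathbb R^{p+n}=\mathbb R^p\oplus\operatorname{ran}P\oplus\ker P.$$
Each summand has dimension at least $\tau n$. Let $O$ be the direct sum of independent Haar orthogonal maps of the three summands, independent of $Z$. Conjugating $H$ by $O$ fixes $T$ and multiplies $Z$ on both sides by orthogonal matrices. So $O^TGO$ has the same law as $G$.

Write
$$G=\bar G+R,\qquad\bar G=\sum_\alpha\frac{\operatorname{tr}(\Pi_\alpha G)}{\operatorname{tr}\Pi_\alpha}\,\Pi_\alpha .$$
Then $O^TGO=\bar G+O^TRO$, $\operatorname{tr}(\Pi_\alpha R)=0$ and $\|R\|_{\rm HS}\le\|G\|_{\rm HS}$. The columns of $\bar G$ have $\ell^{12}$ norm at most $\|\bar G\|_{\rm op}\le\|G\|_{\rm tr}/(\tau n)=O_{\mathbb P}(1)$. It remains to bound the columns of $O^TRO$.

Condition on $Z$. Let $\gamma_\alpha$ be independent standard Gaussian vectors in the three summands, and put $u_\alpha=\gamma_\alpha/\|\gamma_\alpha\|_2$. Each $\gamma_\alpha^TR\gamma_\beta$ has mean zero and variance at most $2\|R\|_{\rm HS}^2$. The lengths of the $\gamma_\alpha$ are independent of their directions, and $\mathbb E\|\gamma_\alpha\|_2^2\|\gamma_\beta\|_2^2\ge(\tau n)^2$. So (G4) gives
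$$\tau n\,\|u_\alpha^TRu_\beta\|_{L^{12}}\le\|\gamma_\alpha^TR\gamma_\beta\|_{L^{12}}\le C\|R\|_{\rm HS}.$$

For a fixed unit vector $v$, the vector $Ov$ has the law of $\sum_\alpha\|\Pi_\alpha v\|_2\,u_\alpha$. Hence $\|v^TO^TROv\|_{L^{12}}\le C\|R\|_{\rm HS}/n$. Since $R$ is symmetric, polarization gives the same bound for each entry of $O^TRO$. By (12),
$$\mathbb E\Big[\sum_{a,b}(O^TRO)_{ab}^{12}\,\Big|\,Z\Big]\le Cn^2\big(\|G\|_{\rm HS}/n\big)^{12}=O_{\mathbb P}(1).$$
Markov's inequality, applied conditionally on $Z$, finishes the proof. ∎

## 5. Proofs of the theorems

**Condition (1) implies (M).** The function $\psi(t)=\sup_{r\ge t}r^4\,\mathbb P(|\xi|\ge r)$ is bounded and tends to zero. Put
$$\omega=\max\{1/\log n,\ \psi(n^{1/4})^{1/8}\},\qquad b=\omega\sqrt n\ge n^{1/4}.$$
Then $n^2\,\mathbb P(|\xi|>b)\le\psi(b)\,\omega^{-4}\le\omega^4\to0$. Integrating the tail bound $\mathbb P(|\xi|\ge t)\le Ct^{-4}$ gives
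$$\mathbb E|\xi|\mathbf 1_{|\xi|>b}\le Cb^{-3},\qquad\mathbb E\xi^2\mathbf 1_{|\xi|>b}\le Cb^{-2},\qquad\mathbb E\xi^4\mathbf 1_{|\xi|\le b}\le C\log n .$$
So (3) holds with $K=C(\log n)^3$. In particular, the Gaussian matrix $Z$ satisfies (M).

**Proof of Theorem 2.** Fix $s_1,\dots,s_k$, take $E_l$ as in Lemma 5, and let $\rho$ be the right side of (2). Let $\tilde X$ and $\tilde Z$ be the truncations of $X$ and $Z$ given by (M). They equal $X$ and $Z$ with probability $1-o(1)$, and the entries of $\tilde Z$ are symmetric.

Fix $L$ and $\mathcal A\in\{\mathcal A_1,\mathcal A_2\}$, and let $F$ be the function of Section 3. Apply Lemmas 3 and 4 with the larger of the two values of $\omega$ and the larger of the two values of $K$. They give
$$|\mathbb EF(\tilde X)-\mathbb EF(\tilde Z)|\le n^{-1/12+o(1)}.$$
Together with (9), this yields
$$\mathbb P(X\in\mathcal A)\ge\mathbb EF(X)=\mathbb EF(Z)+o(1)\ge\mathbb P(Z\in\mathcal A)-\mathbb P(\Lambda(Z)>L)+o(1).$$
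Let $n\to\infty$ and then $L\to\infty$. By Lemma 5 and (G2),
$$\liminf_n\mathbb P(X\in\mathcal A_1)\ge\rho,\qquad\liminf_n\mathbb P(X\in\mathcal A_2)\ge1-\rho .$$
The two sets are disjoint, so $\mathbb P(X\in\mathcal A_1)\to\rho$ and $\mathbb P(X\in\mathcal U)\to1$. This proves (2) and the rank statement.

The sequence of projections was arbitrary, so the convergence is uniform in $P$. Conditioning on $Y$ gives the last assertion. ∎

**Proof of Theorem 1.** Both $X$ and $Y$ satisfy (M). By Theorem 2 with $p$ and $q$ exchanged, $Y$ has rank $q$ with probability tending to one. Now apply Theorem 2 to $X$. ∎

**Remark.** Theorem 2 also contains the other Tracy–Widom statements of [20], where the entries need not be identically distributed.

- The truncation above works whenever (1) holds uniformly over the entries. This covers the limit laws in [20, Corollary 2.6 and Remark 2.9].
- Under the hypotheses of [20, Theorem 2.5], the untruncated entries satisfy (3), and for some $c>0$ we have $\mathbb P(\max|x_{i\mu}|>n^{-c})=O(n^{-D})$ for every $D$. By Cauchy–Schwarz, truncation at $\omega=n^{-c}$ changes the first two moments by $O(n^{-D/2})$. So (M) holds.
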